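# A universal decay law for heat semigroups under a Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_0$ be a critical Schrödinger operator on an arbitrary manifold, and let $u(t)$ be its heat kernel at one point of the diagonal. Let $H$ be an operator, with an arbitrary magnetic field, that satisfies a Hardy inequality and is dominated by $H_0$ outside a compact set. We prove that the heat kernel of $H$ is locally $O\big(u(t)/(\int_1^t u)^2\big)$. Nothing is assumed about the geometry at infinity or the behaviour of $u$. This proves the Krejčiřík–Zuazua and Fraas–Krejčiřík–Pinchover conjectures for all such pairs, with a sharp rate. Without domination we show that both conjectures are false. As an application we prove the conjecture of Cazacu and Krejčiřík on magnetic fields in any dimension, with exact asymptotics. We also disprove the conjecture that subcritical operators agreeing outside a compact set have comparable heat kernels.

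## 1. Introduction

### 1.1. The problem and previous results

A nonnegative Schrödinger operator is *subcritical* if it satisfies a Hardy inequality, and *critical* otherwise. Write $\|T\|_w$ for the norm of $T:L^2(w\,d\mu)\to L^2(d\mu)$, and $k_H$ for the heat kernel of $H$.

Krejčiřík and Zuazua [KZ] conjectured that for subcritical $H$ and critical $H_0$ there is a weight $w$ with
$$\|e^{-tH}\|_w\,/\,\|e^{-tH_0}\|_w\to0\qquad(t\to\infty).\tag{1.1}$$
Fraas, Krejčiřík and Pinchover [FKP] proposed the pointwise version
$$k_H(t,x,y)\,/\,k_{H_0}(t,x,y)\to0,\tag{1.2}$$
anticipating that extra assumptions might be needed. They also conjectured that two subcritical operators which agree outside a compact set have comparable heat kernels. In the refined form of Ganguly and Pinchover [GP], the two operators also have the same principal part and the same bottom of the spectrum.

Cazacu and Krejčiřík [CK] tested (1.1) on
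$$H_B=(-i\nabla-A)^2-\frac{(d-2)^2}{4|x|^2}\quad\text{in }L^2(\mathbb R^d),\qquad B=dA .$$
They proved $H_B\ge c/(1+|x|^2\log^2|x|)$ for $B\not\equiv0$. For $d\ge3$ and compactly supported $B$, however, they found no gain in the polynomial decay rate. They conjectured that a slower gain always occurs.

The best previous results that I know are the following.

* **General operators, without a rate.** In [FKP], (1.2) is proved for symmetric scalar operators $H=H_0+V$ with $V\ge0$. It is also proved there under hypotheses that include an a priori bound $k_H\le Ck_{H_0}$. As noted in [GKP], these results are not quantitative. The comparability conjecture is proved in [GP] for potential perturbations, under time-doubling conditions on the kernels.
* **Scalar operators in regular geometries.** Sharp rates are known for short-range potentials on $\mathbb R^d$ [Mu] and for twisted tubes [KZ, GKP]. They are also known for obstacles and decaying potentials on parabolic manifolds with two-sided Gaussian bounds and relatively connected annuli [GS, GMS].
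* **Magnetic fields.** Rates are known for compactly supported or rapidly decaying fields in the plane [Ko1, Kr, CK, Ko2].

### 1.2. Setting

Manifolds are smooth and Riemannian, and carry a smooth positive measure $\mu$. They need not be complete. They may have a smooth boundary, which compact sets are allowed to meet. All coefficients are smooth. All operators are Friedrichs extensions from sections compactly supported in the interior.

The reference operator is $H_0=-\Delta_\mu+V_0\ge0$ on a connected manifold $M$, with heat kernel $k_0$. Fix an interior point $o$ and put
$$u(t)=k_0(t,o,o),\qquad \ell(t)=1+\int_1^tu(s)\,ds .$$
Criticality of $H_0$ is equivalent to $\ell(t)\to\infty$.

The second operator is $H=\nabla^*\nabla+V$, acting on a Hermitian vector bundle over a manifold $N$. Here $\nabla$ is any metric connection and $V$ is a Hermitian potential. We make two hypotheses.

* **(H) Hardy inequality.** $H\ge W$ in the form sense, for some continuous $W>0$ on $N$.
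* **(D) Domination at infinity.** For some compact $Z\subset N$, the set $U=N\setminus Z$ is identified with an open subset of $M$ by a measure-preserving isometry, and $V\ge V_0$ on $U$.

Hypothesis (D) places no condition on the connection, or on $H$ inside $Z$.

### 1.3. Results

**Theorem 1 (universal decay law).** *Let $H_0$ be critical and let $H$ satisfy (H) and (D).*

**(a)** *For every compact $K\subset N$,*
$$\sup_{x,y\in K}|k_H(t,x,y)|\le C_K\,\frac{u(t)}{\ell(t)^2},\qquad t\ge1 .$$

**(b)** *There is a continuous weight $w_*\ge1$ on $N$ such that, for every $w\ge w_*$ and every continuous weight $w_0\ge1$ on $M$,*
$$\|e^{-tH}\|_w\le\frac C{\ell(t)}\,\|e^{-tH_0}\|_{w_0},\qquad t\ge1 .$$

**(c)** *Suppose that $N=M$ with the same metric and measure, that $\partial M=\emptyset$, and that $V\ge V_0$ outside a compact set. Then for every nonzero $0\le\chi_0\in C_c^\infty(M)$ there are $a,C>0$ such that*
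$$|k_H(t,x,y)|\le C\,k_{H_0+a\chi_0}(t,x,y)\qquad\text{for all }t>0,\ x,y\in M .$$

So (1.1) and (1.2) hold under (D), with rates $1/\ell$ and $1/\ell^2$. Part (c) shows that in its setting the a priori bound assumed in [FKP] is automatic.

For example, a straight tube with its spectral threshold subtracted has $u\asymp t^{-1/2}$. Part (a) then gives decay $t^{-3/2}$ for any local deformation and any magnetic field that produce a Hardy inequality.

**Corollary 2.** *Let $\partial M=\emptyset$.*

**(a)** *Let $H_0$ be critical, and let $A$ be any smooth real $1$-form that is not gauge equivalent to zero. Then all conclusions of Theorem 1 hold for $H=(d-iA)^*(d-iA)+V_0$.*

**(b)** *Let $M$ be complete, let $H_0=-\Delta_\mu$, and suppose that $I(R)=\int_1^R r\,dr/\mu(B(o,r))\to\infty$. Then every $H$ satisfying (H) and (D) obeys*
$$\sup_{x,y\in K}|k_H(t,x,y)|\le \frac{C_K}{t\,I(\sqrt t)},\qquad t\ge4 .$$

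Part (a) strengthens the diamagnetic inequality: up to a constant factor, every nontrivial field damps the kernel at least as much as a positive potential does. By (b), volume growth $O(r^\beta)$ with $\beta<2$ forces decay $O(t^{\beta/2-2})$, with no curvature assumption.

**Theorem 3 (sharpness).** *In Theorem 1, suppose that $N=M$ as smooth manifolds, that the bundle is the trivial line bundle, and that $H=H_0$ outside a compact set. Suppose that $u$ is comparable to a regularly varying function of index $-\gamma$, where $0<\gamma\le1$. Then for every sufficiently large compact $K$,*
$$\sup_{x\in K}k_H(t,x,x)\asymp u(t)/\ell(t)^2,\qquad t\ge1 .$$

**Theorem 4 (the Cazacu–Krejčiřík conjecture).** *Let $d\ge2$, let $A$ be smooth on $\mathbb R^d$ with $B=dA\not\equiv0$, and let $w=e^{|x|^2/4}$.*

**(a)** *For all $t>0$ and $x,y\ne0$,*
$$|k_{H_B}(t,x,y)|\le \frac{C\,\Theta_t(x)\Theta_t(y)}{t^{d/2}}\,e^{-c|x-y|^2/t},\qquad
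\Theta_t(x)=\Big(1+\frac{\sqrt t}{|x|}\Big)^{\frac{d-2}2}\frac{\log(2+|x|)}{\log(2+|x|+\sqrt t)} .$$
*Moreover, $\|e^{-tH_B}\|_w\le C/(\sqrt t\,\log t)$ for $t\ge2$.*

**(b)** *Suppose that $B$ has compact support and, if $d=2$, that $\int B\in2\pi\mathbb Z$. Then there is a nonzero solution $\phi$ of $H_B\phi=0$ on $\mathbb R^d\setminus\{0\}$ such that*
$$t\log^2t\;k_{H_B}(t,x,y)\to2\phi(x)\overline{\phi(y)}\quad\text{locally uniformly},$$
$$\sqrt t\,\log t\;\|e^{-tH_B}\|_w\to\|w^{-1/2}\phi\|_{L^2}\in(0,\infty).$$

For $B=0$ the norm is of order $t^{-1/2}$ [CK], so the gain in (b) is exactly one logarithm.

**Theorem 5 (counterexamples).**

**(a)** *There is a smooth $V_0=O(|x|^{-2})$ on $\mathbb R^3$ such that $H_0=-\Delta+V_0$ is critical and, for the subcritical operator $H=-\Delta$, (1.2) fails and (1.1) fails for every weight $w$.*

**(b)** *For every $d\ge1$ there are a smooth $0\le V_0\le1$ and $0\le\chi\in C_c^\infty(\mathbb R^d)$ with the following property. The operators $-\Delta+V_0$ and $-\Delta+V_0+\chi$ are both subcritical with spectral bottom $0$, but their heat kernels are not comparable.*

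Part (a) shows that (D) cannot be dropped. Part (b) disproves the comparability conjecture of [FKP, GP]. It also shows that Theorem 1(c) fails if $H_0$ is only subcritical. Non-self-adjoint operators are not treated in this paper.

**Method.** The local size $\kappa(t)$ of $k_H$ satisfies a quadratic convolution inequality $t\kappa\le C\,\kappa*\kappa*F$. The kernels of $H_0+a\chi$ satisfy the reverse inequality with a different constant. The Hardy inequality and criticality provide one time scale on which the ratio of the two is small. Because the inequalities are quadratic, smallness overcomes the mismatch of constants and persists for all later times.

## 2. Preliminaries

We use the local elliptic and parabolic estimates, up to the boundary, and the following standard facts.

**(S1)** For $H\ge0$, the kernel $k_H$ is smooth for $t>0$. If $K,K'$ are disjoint compact sets, $k_H$ and its spatial derivatives are bounded on $(0,1]\times K\times K'$. By the spectral theorem, $\langle f,e^{-tH}f\rangle$ and $\langle\xi,k_H(t,y,y)\xi\rangle$ are nonnegative, nonincreasing and log-convex in $t$. Also
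$$|k_H(t,x,y)|^2\le|k_H(t,x,x)|\,|k_H(t,y,y)| .$$

**(S2)** Let $H^U$ be the Dirichlet realization of $H$ on an open set $U$ common to $N$ and $M$. If $V\ge V_1$ on $U$ and $-\Delta_\mu+V_1\ge0$ on $M$, then
$$|e^{-tH^U}f|\le e^{-t(-\Delta_\mu+V_1)}|f| .$$
This is semigroup domination [HSU] on relatively compact subdomains, combined with domain monotonicity and exhaustion.

**(S3)** Scalar heat kernels on $M$ are strictly positive in the interior. Let $f\ge0$ solve a scalar heat equation for $t>0$ and vanish on $\partial M$. For compact $K\subset M$ and $K'\subset\operatorname{int}M$,
$$\sup_Kf(t,\cdot)\le C\inf_{K'}f(t+1,\cdot),\qquad t\ge1 .$$
This is the local Harnack inequality, together with the Carleson estimate [Sa] at the boundary.

**(S4)** If $\eta$ is smooth, vanishes near $Z$, and equals $1$ outside a compact set, then $\eta\,D(H)\subset D(H^U)$. Indeed, apply the IMS formula to $\epsilon(1-\eta)$ and $(1-\epsilon^2(1-\eta)^2)^{1/2}$ with small $\epsilon$. Since $H\ge0$, multiplication by $\eta$ is bounded in the form norm. The commutator $[H,\eta]$ maps $D(H)$ into $L^2$ by local regularity.

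Functions of time are extended by zero to $t<0$, and $*$ denotes convolution in time.

## 3. The scalar comparison family

In this section $H_0\ge0$. Criticality is used only in Lemma 7.

Fix a nonzero $\chi\in C_c^\infty(\operatorname{int}M)$ with $0\le\chi\le1$. For $0\le a\le1$, let $H_a=H_0+a\chi$ have heat kernel $k_a$, and put
$$p_a(t)=e^{-tH_a}\chi,\qquad\rho_a(t)=\langle\chi,p_a(t)\rangle,\qquad F_a(t)=t\rho_a(t).$$

For $t\ge1$ we have
$$\sup_{K\times K}k_a(t)\le C_K\,\rho_a(t),\qquad\inf_{K'\times K'}k_a(t)\ge c_{K'}\,\rho_a(t),\tag{3.1}$$
where $K\subset M$ and $K'\subset\operatorname{int}M$ are compact. The first bound is (S3) in each variable, followed by $\rho_a(t+2)\le\rho_a(t)$. For the second, the kernel of $e^{-tH_a}$ dominates that of $e^{-H_a/2}\chi e^{-(t-1)H_a}\chi e^{-H_a/2}$, which is at least $c\rho_a(t-1)$ on $K'\times K'$. In particular,
$$\rho_0(t)\asymp u(t),\qquad\int_0^t\rho_0\asymp\ell(t)\qquad(t\ge1).\tag{3.2}$$

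Let $q(t)=e^{-tH_a}f$ with $f\in L^2$, and let $\alpha\ge0$ be locally bounded. Since $\langle q(s),q(s')\rangle=\langle f,q(s+s')\rangle$, Fubini's theorem gives
$$\int_0^t\big\langle(\alpha*q)(s),(\alpha*q)(t-s)\big\rangle\,ds=(\alpha*\alpha*F)(t),\qquad F(r)=r\langle f,q(r)\rangle.\tag{3.3}$$

The next lemma is modelled on the classical identity obtained by differentiating the generating function of a renewal sequence.

**Lemma 6.** *Let $c_0=\min\{k_1(1,x,y):x,y\in\operatorname{supp}\chi\}>0$. For $0\le a<b\le1$,*
$$F_a\ge c_0^2(b-a)^2\,\rho_a*\rho_a*F_b.\tag{3.4}$$
*Consequently,*
$$\rho_b(t)\le\frac{27}{c_0^2b^2}\;\frac{\rho_0(t)}{\big(\int_0^t\rho_0\big)^2}.\tag{3.5}$$

*Proof.* Since $k_a\ge k_1$ and $\chi\le1$, we have $p_a(s+1)\ge c_0\rho_a(s)$ on $\operatorname{supp}\chi$ for $s\ge0$. Duhamel's formula gives
$$p_a(t+1)=p_b(t+1)+(b-a)\int_0^{t+1}e^{-(t+1-r)H_b}\chi\,p_a(r)\,dr\ \ge\ c_0(b-a)(\rho_a*p_b)(t).$$
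By (3.3),
$$t\rho_a(t)\ge t\rho_a(t+2)=\int_0^t\langle p_a(s+1),p_a(t-s+1)\rangle\,ds\ge c_0^2(b-a)^2(\rho_a*\rho_a*F_b)(t).$$
This is (3.4).

For (3.5), take $a=0$ and restrict both arguments of $\rho_0$ to $[0,t/3]$. The argument of $F_b$ then lies in $[t/3,t]$, where $F_b\ge t\rho_b(t)/3$. Finally, $\int_0^{t/3}\rho_0\ge\frac13\int_0^t\rho_0$. ∎

**Lemma 7 (quadratic comparison).** *Let $H_0$ be critical. Let $\kappa$ be positive, continuous, nonincreasing and integrable on $[0,\infty)$, and suppose that*
$$t\kappa(t)\le C_1\,(\kappa*\kappa*F_1)(t)\qquad(t\ge4).\tag{3.6}$$
*Then $\kappa\le C\rho_a$ for some $a\in(0,\frac12]$ and $C<\infty$.*

*Proof.* Put $\theta=c_0^2/(168e^{12}C_1)$.

*Step 1: choice of a time scale.* Let $G=\{t>0:-t\rho_0'(t)\le2\rho_0(t)\}$. Integration by parts gives
$$2\int_{[0,T]\setminus G}\rho_0\le-\int_0^Tt\rho_0'(t)\,dt\le\int_0^T\rho_0 .$$
By criticality, $\int_G\rho_0=\infty$. Since $\kappa$ is integrable, $G$ contains arbitrarily large $\tau$ with $\kappa(\tau)<\theta e^{-12}\rho_0(\tau)$. We can therefore fix $\tau\ge2$ such that $\rho=\rho_0$ satisfies
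$$\kappa(\tau)<\theta e^{-12}\rho(\tau),\qquad\int_0^\infty\kappa<\theta\int_0^\tau\rho,\qquad-\tau\rho'(\tau)<3\rho(\tau).\tag{3.7}$$

We have $e^{-at}\rho_0\le\rho_a\le\rho_0$. Hence $\rho_a\to\rho_0$ locally uniformly as $a\to0$, and $\rho_a'(\tau)\to\rho_0'(\tau)$ by convexity. Fix $a\in(0,\frac12]$ such that (3.7) holds for $\rho=\rho_a$.

By log-convexity, $-\rho'/\rho\le3/\tau$ on $[\tau,\infty)$. Thus
$$\rho(s)\le e^{12}\rho(s+4\tau)\qquad(s\ge\tau).\tag{3.8}$$
Monotonicity, (3.7) and (3.8) give $\kappa<\theta\rho$ on $[\tau,5\tau]$.

*Step 2: the inequality persists.* Suppose that $t>5\tau$ is the first time after $\tau$ with $\kappa(t)=\theta\rho(t)$. Let $\alpha=1_{[0,\tau]}$ and $\beta=1_{[-\tau,2\tau]}$, as functions on $\mathbb R$. Then
$$(\alpha*\kappa)(s)=\int_{s-\tau}^s\kappa\ \le\ \theta\int_{s-2\tau}^{s+\tau}\rho=\theta\,(\beta*\rho)(s)\qquad(0\le s\le t).\tag{3.9}$$
For $s\le2\tau$ this follows from the second inequality in (3.7), because $[s-2\tau,s+\tau]\supset[0,\tau]$. For $2\tau\le s\le t$ it follows from $\kappa\le\theta\rho$ on $[\tau,t]$.

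The function $\alpha*\alpha$ has mass $\tau^2$ and support $[0,2\tau]$. The function $\beta*\beta$ has mass $9\tau^2$ and support $[-2\tau,4\tau]$. Convolve (3.6) with $\alpha*\alpha$, and then use (3.9) and (3.4) with $b=1$:
$$\begin{aligned}
\tau^2(t-2\tau)\kappa(t)&\le C_1\big((\alpha*\kappa)*(\alpha*\kappa)*F_1\big)(t)\\
&\le C_1\theta^2\,(\beta*\beta*\rho*\rho*F_1)(t)\\
&\le4c_0^{-2}C_1\theta^2\,(\beta*\beta*F_a)(t)\\
&\le36c_0^{-2}C_1\theta^2\,\tau^2(t+2\tau)\,\rho(t-4\tau).
\end{aligned}$$
Since $(t+2\tau)/(t-2\tau)\le7/3$, (3.8) yields
$$\kappa(t)\le84e^{12}c_0^{-2}C_1\theta^2\rho(t)=\tfrac12\theta\rho(t),$$
a contradiction. So $\kappa<\theta\rho_a$ on $[\tau,\infty)$. On $[0,\tau]$ the ratio $\kappa/\rho_a$ is bounded by continuity. ∎

## 4. Proof of Theorem 1

After adding a small closed ball to $Z$, we can choose the function $\chi$ of Section 3 so that it vanishes on $U$. Any such choice will do. Then $V\ge V_0+\chi$ on $U$, so by (S2) the semigroup $e^{-tH^U}$ is dominated by $e^{-tH_1}$.

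Let $\Omega\subset N$ be a nonempty relatively compact open set containing $K\cup Z$. Put
$$m(t)=\sup_{y\in\Omega}|k_H(t,y,y)|=\sup_{x,y\in\Omega}|k_H(t,x,y)|,\qquad\kappa(t)=m(t+1)\quad(t\ge0).$$
The function $m$ is positive because $e^{-tH}$ is injective. By (S1) it is nonincreasing and log-convex, hence continuous. Log-convexity gives
$$m(t)\le\frac{m(1)}{m(2)}\,m(t+1)\qquad(t\ge1).\tag{4.1}$$
We verify the remaining hypotheses of Lemma 7.

### Step 1: (H) implies that $\kappa$ is integrable

Choose relatively compact open sets $\Omega\Subset\Omega'\Subset\Omega''$. For $y\in\Omega'$, a unit vector $\xi$ in the fibre over $y$, and $T>1$, set
$$f=\int_1^Tk_H(t,\cdot,y)\xi\,dt\in D(H),\qquad J=\langle\xi,f(y)\rangle\ge0 .$$
By (S1), $Hf=k_H(1,\cdot,y)\xi-k_H(T,\cdot,y)\xi$ is bounded on $\Omega''$, uniformly in $T$, $y$ and $\xi$. The semigroup property gives
$$\langle f,Hf\rangle\le\int_1^T\langle\xi,k_H(t+1,y,y)\xi\rangle\,dt\le J .$$
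By (H), $\|f\|_{L^2(\Omega'')}^2\le CJ$. The local elliptic estimate now gives
$$J\le|f(y)|\le C\Big(\|f\|_{L^2(\Omega'')}+\sup_{\Omega''}|Hf|\Big)\le C(\sqrt J+1).$$
So $J\le C$ uniformly. Therefore $\sigma(t)=\int_{\Omega'}\operatorname{tr}k_H(t,z,z)\,d\mu(z)$ is integrable on $[1,\infty)$.

For $t\ge2$ and $y\in\Omega$, the local parabolic estimate and (S1) give
$$|k_H(t,y,y)|^2\le C\int_{t-1}^t\int_{\Omega'}|k_H(s,z,y)|^2\,d\mu(z)\,ds\le C\sigma(t-1)\,m(t-1).$$
With (4.1) this yields $m(t)\le C\sigma(t-1)$. Hence $\kappa$ is integrable.

### Step 2: (D) implies (3.6)

Let $\psi$ be a smooth section compactly supported in $\Omega\cap\operatorname{int}N$, with $\|\psi\|_{L^1}\le1$. Put $v(t)=e^{-tH}\psi$, so that $|v(t)|\le m(t)$ on $\Omega$. The constants below do not depend on $\psi$.

Choose smooth cutoffs as follows:

* $\eta_0$ vanishes near $\overline\Omega$ and equals $1$ outside a compact set;
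* $\eta_1$ vanishes near $Z$, and $1-\eta_1$ has compact support in $\Omega$;
* $j(t)=0$ for $t\le\frac12$, and $j(t)=1$ for $t\ge1$.

Put $\zeta=(1-j)\eta_0+j\eta_1$. Then $\zeta v$ vanishes at $t=0$. By (S4) it takes values in $D(H^U)$, and
$$(\partial_t+H^U)(\zeta v)=S,\qquad S=(\partial_t\zeta-\Delta_\mu\zeta)\,v-2\nabla_{\operatorname{grad}\zeta}\,v .$$

The source $S(t)$ is supported in a fixed compact set $L\subset U$. For $t\le2$ it is bounded by (S1), since for $t\le\frac12$ its support stays away from $\overline\Omega$. For $t\ge2$ it is supported in a fixed compact subset of $\Omega$, and the local gradient estimate bounds it by $Cm(t-1)$. By (4.1),
$$|S(t)|\le C\kappa(t)\,1_L\qquad(t\ge0).$$
Duhamel's formula and domination give
$$|\zeta v|(t)\le C(\kappa*q)(t)\ \text{ on }U,\qquad q(t)=e^{-tH_1}1_L.\tag{4.2}$$
By (3.1), $\langle1_L,q(t)\rangle\le C\rho_1(t)$ for all $t\ge0$.

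For $t\ge4$ we have
$$(t-2)\langle\psi,e^{-tH}\psi\rangle=\int_1^{t-1}\langle v(s),v(t-s)\rangle\,ds .$$
Split the inner product into integrals over $\Omega$ and $N\setminus\Omega$. On $\Omega$ use $|v(s)|\le C\kappa(s)$ for $s\ge1$. On $N\setminus\Omega$ we have $\zeta(s)=1$ for $s\ge1$, so (4.2) and (3.3) apply. Letting $\psi$ approach point masses, we obtain
$$(t-2)\,m(t)\le C(\kappa*\kappa)(t)+C(\kappa*\kappa*F_1)(t).$$

The second term absorbs the first. Indeed, $t^{-1}(\kappa*\kappa)(t)=\int_0^1\kappa(st)\kappa((1-s)t)\,ds$ is nonincreasing. So $(\kappa*\kappa)(t-r)\ge\frac12(\kappa*\kappa)(t)$ for $0\le r\le1$, and
$$(\kappa*\kappa*F_1)(t)\ge\tfrac12(\kappa*\kappa)(t)\int_0^1F_1 .$$
Since $\kappa\le m$, this proves (3.6).

### Step 3: conclusion

Lemma 7 and (4.1) give $a\in(0,\frac12]$ such that
$$m(t)\le C\rho_a(t)\qquad(t\ge1).\tag{4.3}$$
Together with (3.5) and (3.2), this proves **(a)**.

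For **(b)**, use (a) to choose a continuous function $D$ with $\operatorname{tr}k_H(t,x,x)\le D(x)u(t)/\ell(t)^2$ for $t\ge1$. Choose $w_*\ge1$ with $\int D/w_*\,d\mu<\infty$. Bounding the operator norm by the Hilbert–Schmidt norm,
$$\|e^{-tH}\|_w^2\le\int\frac{\operatorname{tr}k_H(2t,x,x)}{w(x)}\,d\mu\le C\frac{u(2t)}{\ell(t)^2}.$$
Finally, $u(2t)\le C\rho_0(2t)=C\|e^{-tH_0}\chi\|^2\le C\|e^{-tH_0}\|_{w_0}^2$.

For **(c)**, take $\chi=1$ on $Z\cup\operatorname{supp}\chi_0$, and choose $b\ge1$ with $V+b\chi\ge V_0+\chi$ everywhere. Then enlarge $Z$ to $K=\operatorname{supp}\chi$, so that (4.3) applies.

By (S2), $|k_{H+b\chi}|\le k_1$ and $|k_H|\le e^{bt}k_1$. The latter bound for $t\le1$, and (4.3) with (3.1) for $t\ge1$, show that
$$|k_H(t,x,y)|\le Ck_a(t,x,y)\qquad(t>0,\ x,y\in K).$$
Duhamel's formula gives
$$|k_H(t,x,y)|\le k_1(t,x,y)+b\int_0^t\!\!\int k_1(t-s,x,z)\chi(z)\,|k_H(s,z,y)|\,d\mu(z)\,ds,$$
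$$k_a(t,x,y)=k_1(t,x,y)+(1-a)\int_0^t\!\!\int k_1(t-s,x,z)\chi(z)\,k_a(s,z,y)\,d\mu(z)\,ds .$$
Fix $y$. These formulas show that if $|k_H|\le C'k_a$ for all times and all $x\in K$, then $|k_H|\le(1+2bC')k_a$ for all times and all $x\in M$. Apply this for $y\in K$, exchange $x$ and $y$ by symmetry, and apply it again. We get $|k_H|\le Ck_a$ everywhere. Since $a\chi\ge(a/\max\chi_0)\chi_0$, (c) follows. ∎

## 5. Proofs of Corollary 2 and Theorem 3

Write $\hat\rho(\lambda)=\int_0^\infty e^{-\lambda t}\rho_0(t)\,dt=\langle\chi,(H_0+\lambda)^{-1}\chi\rangle$. By monotonicity and (3.2),
$$\hat\rho(1/T)\le2\int_0^T\rho_0\le C\ell(T),\qquad Tu(T)\le C\ell(T)\qquad(T\ge1).\tag{5.1}$$

**Proof of Corollary 2(a).** Only (H) needs proof. We follow [W, CK]. Take $\varphi>0$ with $H_0\varphi=0$. Then
$$\langle\varphi f,H\varphi f\rangle=\int|(d-iA)f|^2\varphi^2\,d\mu\qquad(f\in C_c^\infty).$$
Exhaust $M$ by smooth connected relatively compact domains $M_j\ni o$. Let $\lambda_j$ be the lowest Neumann eigenvalue of this form in $L^2(M_j,\varphi^2d\mu)$.

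If $\lambda_j=0$ for infinitely many $j$, the solutions of $df=iAf$ with $f(o)=1$ patch to a global solution, and $A$ is gauge equivalent to zero. So $\lambda_j>0$ for all large $j$. The inequality $H\ge\sum_{j\ge1}2^{-j}\lambda_j1_{M_j}$ gives (H). ∎

**Proof of Corollary 2(b).** Take $\chi$ supported in $B(o,1)$ and write $\mathrm v(r)=\mu(B(o,r))$. Let $f$ be the radial function equal to $I(R)$ for $r\le1$, to $I(R)-I(r)$ for $1\le r\le R$, and to $0$ for $r\ge R$. Integration by parts gives
$$\int|\nabla f|^2\le\int_1^R\frac{r^2}{\mathrm v^2}\,d\mathrm v\le\frac1{\mathrm v(1)}+2I(R),\qquad\int f^2=2\int_1^Rf(r)\,r\,dr\le R^2I(R).$$
By the Cauchy–Schwarz inequality, for $R\ge2$,
$$\hat\rho(R^{-2})\ge\frac{\langle\chi,f\rangle^2}{\int|\nabla f|^2+R^{-2}\int f^2}\ge cI(R).$$
By (5.1), $\ell(t)\ge cI(\sqrt t)$, so $H_0$ is critical. Also $u/\ell^2\le C/(t\ell)$. Now apply Theorem 1(a). ∎

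**Proof of Theorem 3.** Only the lower bound is needed. Keep the notation of Section 4, with $H=H_0$ outside $Z$ and $\operatorname{supp}\chi\subset Z$.

For $0<\lambda\le1$ put $g=(H_0+\lambda)^{-1}\chi$. By (3.1) and elliptic regularity, $|g|+|\nabla g|\le C\hat\rho(\lambda)$ on $\overline\Omega$. As in (S4), $\eta_1g\in D(H)$. The function
$$f=(H+\lambda)(\eta_1g)=[H_0,\eta_1]g$$
is supported in $\Omega$ and bounded by $C\hat\rho(\lambda)$. Hence
$$\|\eta_1g\|^2=\int_0^\infty te^{-\lambda t}\langle f,e^{-tH}f\rangle\,dt\le C\hat\rho(\lambda)^2\int_0^\infty te^{-\lambda t}\kappa(t)\,dt .$$
The same bound holds for $\|(1-\eta_1)g\|^2\le C\hat\rho(\lambda)^2$, because the last integral is bounded below for $\lambda\le1$.

Take $\lambda=1/T$. Then $\|g\|^2=\int_0^\infty te^{-t/T}\rho_0(t)\,dt\ge cT^2u(T)$. Writing $\Psi=u/\ell^2$ and using (5.1), we obtain
$$\int_0^\infty te^{-t/T}\kappa(t)\,dt\ge c_1T^2\Psi(T).\tag{5.2}$$

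By Karamata's theorem [BGT], $\Psi$ is comparable to a regularly varying function of index $\gamma-2$. Theorem 1(a) and Karamata's theorem then give
$$\limsup_{T\to\infty}\frac1{T^2\Psi(T)}\int_0^{\delta T}t\kappa(t)\,dt\le C\delta^\gamma,$$
with $C$ independent of $\delta\in(0,1)$. Fix $\delta$ with $C\delta^\gamma<c_1/2$. The part $t\ge\delta T$ of the integral in (5.2) is at most $T^2\kappa(\delta T)$. Hence, for large $T$,
$$\kappa(\delta T)\ge\tfrac12c_1\Psi(T)\ge c\,\Psi(\delta T).$$
This proves the lower bound for every compact $K\supset\overline\Omega$. ∎

## 6. Proof of Theorem 4

We use the following known estimate.

**(G)** Let $h>0$ be radial and smooth away from $0$. Near $0$, let $h$ be constant or equal to $|x|^{1-d/2}$. Suppose that, for some $\gamma<d$,
$$C^{-1}(r/R)^\gamma\le h(R)^2/h(r)^2\le C(R/r)^\gamma\qquad(0<r\le R).$$
Then the heat kernel of $-\Delta+\Delta h/h$ is bounded above and below by expressions of the form
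$$C\,t^{-d/2}\,\frac{h(|x|)\,h(|y|)}{h(|x|+\sqrt t)\,h(|y|+\sqrt t)}\;e^{-c|x-y|^2/t}.$$

Indeed, $h^2$ is a Muckenhoupt $A_2$ weight, and $\int_{B(x,r)}h^2\asymp r^dh(|x|+r)^2$. Such weights satisfy volume doubling and the Poincaré inequality [FKS]. So the form $\int|\nabla f|^2h^2$ has two-sided Gaussian bounds [St], and (G) follows by conjugating with $h$. When $h=|x|^{1-d/2}$ near $0$, the origin has zero capacity and may be deleted.

### Part (a)

Take $M=N=\mathbb R^d\setminus\{0\}$. This gives the operator of [CK], because $C_c^\infty(M)$ is a form core [CK, Lemma 2.1]. Let $H_0=-\Delta-(d-2)^2/(4|x|^2)$. By (G) with $h=r^{1-d/2}$ we have $u\asymp1/t$, so $H_0$ is critical.

Corollary 2(a) gives $|k_{H_B}|\le Ck_{H_0+a\chi_0}$, where we take $\chi_0$ radial and supported in $\{1<|x|<2\}$. Let $z$ solve $(rz')'=a\chi_0rz$ with $z=1$ on $(0,1]$. Then $z$ is nondecreasing, and $rz'$ is a positive constant for $r\ge2$. So $z\asymp\log(2+r)$. The function $h=r^{1-d/2}z$ solves $(H_0+a\chi_0)h=0$, and (G) gives the kernel bound.

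In particular, for $t\ge2$,
$$t\log^2t\,|k_{H_B}(t,x,y)|\le C\,D(x)D(y),\qquad D(x)=(1+|x|^{-1})^{\frac{d-2}2}\log(2+|x|).\tag{6.1}$$
Since $\int D^2/w<\infty$, the norm bound follows from
$$\|e^{-tH_B}\|_w^2=\|w^{-1/2}e^{-2tH_B}w^{-1/2}\|_{L^2\to L^2}.\tag{6.2}$$

### Part (b)

Outside a ball containing $\operatorname{supp}B$ there is a smooth function $\Xi$ with $|\Xi|=1$ and $(\nabla-iA)\Xi=0$. For $d\ge3$ this holds because the exterior is simply connected. For $d=2$ it is the flux condition.

*The resolvent.* Let $\psi\in C_c^\infty(M)$ have spectral measure $\nu_\psi$, and put $f_\lambda=(H_B+\lambda)^{-1}\psi$. The Hardy inequality of [CK] shows that $(H_B+\lambda)^{-1}$, cut off to a ball on both sides, is bounded uniformly in $\lambda>0$. In particular $\int s^{-1}d\nu_\psi(s)<\infty$.

By dominated convergence, $f_\lambda$ is Cauchy in the norm $\|H_B^{1/2}\cdot\|$ as $\lambda\to0$. By the Hardy inequality it converges in $L^2$ of every ball. By elliptic regularity it also converges in $C^\infty_{\rm loc}(M)$.

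Let $Y_j$ be orthonormal spherical harmonics with eigenvalues $n_j^2$, so that $n_0=0$ and $n_j\ge1$ for $j\ge1$. Take $R$ beyond the supports of $B$ and $\psi$. For $r\ge R$, separation of variables gives
$$f_\lambda=\Xi\,r^{1-d/2}\sum_jb_j(\lambda)\,\frac{K_{n_j}(\sqrt\lambda\,r)}{K_{n_j}(\sqrt\lambda\,R)}\,Y_j,$$
where $K_n$ is the Macdonald function and $\sum_j|b_j(\lambda)|^2=O(1)$.

Put $\Lambda(\psi)=\lim_{\lambda\to0}b_0(\lambda)$. Since $K_0(s)\sim|\log s|$ as $s\to0$, this limit does not depend on $R$. It is linear in $\psi$.

For $j\ge1$, the maximum principle and comparison with order $\frac12$ bound the Bessel quotient by $(R/r)^{1/2}e^{-\sqrt\lambda(r-R)}$. These modes therefore contribute $O(\lambda^{-1/2})$ to $\|f_\lambda\|^2$. The ball $\{|x|<R\}$ contributes $O(1)$. Using $\int_0^\infty K_0(s)^2s\,ds=\frac12$ for the zero mode, we obtain
$$\int_0^\infty te^{-\lambda t}\langle\psi,e^{-tH_B}\psi\rangle\,dt=\|f_\lambda\|^2=\frac{2|\Lambda(\psi)|^2+o(1)}{\lambda\log^2\lambda}.$$

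Karamata's Tauberian theorem [BGT] gives
$$\int_0^Tt\,\langle\psi,e^{-tH_B}\psi\rangle\,dt=\big(2|\Lambda(\psi)|^2+o(1)\big)\frac T{\log^2T}.$$
The function $\langle\psi,e^{-tH_B}\psi\rangle$ is nonincreasing. Taking differences over $[(1-\epsilon)T,T]$ and $[T,(1+\epsilon)T]$, and then letting $\epsilon\to0$, we get
$$t\log^2t\;\langle\psi,e^{-tH_B}\psi\rangle\to2|\Lambda(\psi)|^2.\tag{6.3}$$

*The functional $\Lambda$ is nonzero.* Let $\eta$ be a smooth radial cutoff supported in the domain of $\Xi$ and equal to $1$ for $r\ge R-1$, with $R$ large. Put
$$g_\lambda=\eta\,\Xi\,r^{1-d/2}\,\frac{K_0(\sqrt\lambda\,r)}{K_0(\sqrt\lambda\,R)}\,Y_0,\qquad\psi_\lambda=(H_B+\lambda)g_\lambda .$$
The $\psi_\lambda$ are supported in a fixed annulus and converge uniformly to some $\psi_0\in C_c^\infty(M)$. By the uniform resolvent bound,
$$(H_B+\lambda)^{-1}\psi_0-g_\lambda=(H_B+\lambda)^{-1}(\psi_0-\psi_\lambda)\to0\quad\text{in }L^2_{\rm loc}.$$
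Hence $\Lambda(\psi_0)=1$.

*Conclusion.* By (6.1) and parabolic regularity, the kernels $t\log^2t\,k_{H_B}(t,\cdot,\cdot)$ are locally bounded and equicontinuous. By (6.3) and polarization, every limit point represents the rank-one form $2\overline{\Lambda(\psi)}\Lambda(\psi')$. So the kernels converge locally uniformly to $2\phi(x)\overline{\phi(y)}$, where $\Lambda(\psi)=\int\overline\phi\,\psi$ and $\phi\ne0$.

For $f\in C_c^\infty(M)$ we have $(H_B+\lambda)^{-1}H_Bf\to f$ locally. Thus $\Lambda(H_Bf)=0$, which means $H_B\phi=0$.

Finally, by (6.1) and dominated convergence, $t\log^2t\;w^{-1/2}e^{-tH_B}w^{-1/2}$ converges in Hilbert–Schmidt norm to a rank-one operator of norm $2\|w^{-1/2}\phi\|^2$. Now apply (6.2). ∎

## 7. Proof of Theorem 5

**(a)** Let $h>0$ be smooth and radial on $\mathbb R^3$, constant near $0$, with
$$h(r)^2=r^{\sqrt2\,\sin\log\log r}\qquad(r\ge3).$$
Put $V_0=\Delta h/h$, which is $O(r^{-2})$. Since $|r(\log h^2)'|\le2$ for $r\ge3$, (G) applies with $\gamma=2$. Define $r_n^\pm$ by $\log\log r_n^\pm=2\pi n\pm\pi/2$.

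At $t=(r_n^-)^2$, (G) gives $t\,k_0(t,0,0)\asymp(r_n^-)^{\sqrt2-1}\to\infty$. Since $k_0(t,0,0)$ is nonincreasing, it is not integrable at infinity. So $H_0$ is critical.

At $t_n=(r_n^+)^2$, (G) gives $k_0(t_n,x,y)\asymp t_n^{-3/2-1/\sqrt2}$ for fixed $x,y$. So the ratio in (1.2) tends to infinity along $t_n$.

Moreover, $h(r)\le Ch(r+r_n^+)$ for all $r$ and $n$. For $r\le r_n^+$ this follows from
$$h(r)\le C(r_n^+)^{1/\sqrt2}=Ch(r_n^+)\asymp h(r+r_n^+).$$
For $r\ge r_n^+$ it follows from the bound on $r(\log h)'$. Hence (G) gives $k_0(t_n,x,y)\le Ck_{-\Delta}(bt_n,x,y)$ for all $x,y$, with a fixed $b\ge1$. Consequently, for every $f$,
$$\|e^{-t_nH_0}f\|\le C\big\|e^{bt_n\Delta}|f|\big\|\le C\big\|e^{t_n\Delta}|f|\big\| .$$
Thus $\|e^{-t_nH_0}\|_w\le C\|e^{t_n\Delta}\|_w$ for every weight $w$, and (1.1) fails.

**(b)** Fix $\chi$ as in Section 3. For a bounded potential $V_0\ge0$, use the notation of that section and put
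$$Q_{V_0}(t)=t^2\rho_0(t/3)^3/\rho_0(t).$$
Suppose that $k_1\ge ck_0$. Then $F_1\ge cF_0$. By (3.4) and the symmetry of the triple convolution,
$$t\rho_0(t)\ge c\,(\rho_0*\rho_0*F_0)(t)=\frac{ct}3(\rho_0*\rho_0*\rho_0)(t)\ge\frac{ct^3}6\,\rho_0(t/3)^3 .$$
The last step uses log-convexity. So it suffices to construct $V_0$ with $Q_{V_0}$ unbounded. We do this by successive distant modifications, a scheme also used against Davies' ratio conjecture in [Kz, Li].

Let $V^{(n)}=1-\sum_{j\le n}\omega_j$. Here the $\omega_j\in C_c^\infty$ take values in $[0,1]$, have disjoint supports, and equal $1$ on balls whose radii tend to infinity. Take the first ball so large that its lowest Dirichlet eigenvalue is below $1$.

Then $-\Delta+V^{(n)}$ has an isolated lowest eigenvalue $\lambda$, with a positive normalized eigenfunction $\varphi$. Thus $\rho_0(t)\sim\langle\chi,\varphi\rangle^2e^{-\lambda t}$, and $Q_{V^{(n)}}(t)\to\infty$. Choose $t_n$ with $Q_{V^{(n)}}(t_n)>n$.

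By the Feynman–Kac formula, $\rho_0(t)$ is continuous under bounded pointwise convergence of the potential, for each fixed $t$. We can therefore place $\omega_{n+1}$ outside $B(0,n)$ and so far away that $Q_{V^{(n+1)}}(t_j)>j$ still holds for all $j\le n$.

The limit $V_0=\lim V^{(n)}$ is smooth and satisfies $Q_{V_0}(t_j)\ge j$ for all $j$. Both $-\Delta+V_0$ and $-\Delta+V_0+\chi$ are subcritical, because $V_0\ge0$ and $V_0\not\equiv0$. Both have spectral bottom $0$, because their potentials vanish on arbitrarily large balls. ∎
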